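\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Ker}{Ker}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Shadowing by finite sums]{Shadowing under exponential trichotomies by finite sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the equation $x_{n+1}=A_nx_n+f_n(x_n)$, $n\in\Z$, on a Banach space,
where $(A_n)_{n\in\Z}$ has an exponential trichotomy and the maps $f_n$ share a
small Lipschitz constant. Backes and Dragi\v cevi\'c showed that it has Lipschitz
shadowing with respect to every admissible sequence space. We give a
self-contained proof, under the same smallness condition, that rests on one
finite telescoping sum and a geometric series. It neither solves the
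inhomogeneous linear equation nor appeals to a fixed point theorem. The same
telescoping identity gives uniqueness under a dichotomy and shadowing on the
half-line.
\end{abstract}

\maketitle

\section{Introduction}

A computed orbit of a dynamical system picks up a small error at every step, and
in a chaotic system these errors are quickly amplified. Since the work of
Anosov~\cite{An} and Bowen~\cite{Bo} it has been known that, for hyperbolic
systems, the computation is meaningful all the same: some exact orbit follows the
computed one for all time. One says that the computed orbit is \emph{shadowed}.

Backes and Dragi\v cevi\'c~\cite[Theorem 3]{BD} proved a general theorem of this
kind for the nonautonomous equation
\begin{equation}\label{eq:main}
x_{n+1}=A_nx_n+f_n(x_n),\quad n\in\Z,
\end{equation}
on a Banach space. The linear part has an exponential trichotomy, but need not be
invertible or uniformly bounded. Errors may be measured in any admissible
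sequence space. The only condition on the maps $f_n$ is that they have a common
Lipschitz constant $c$ with $c\lVert G\rVert<1$, where $G$ is the Green operator
of the linear part.

The aim of this paper is to give a simpler proof of that theorem. We split each
error into a part that decays forward in time and a part that decays backward. A
finite sum moves the first part $N$ steps into the future and the second part $N$
steps into the past. The errors are not removed, but they arrive exponentially
smaller, and the nonlinearity creates only small new ones. For one fixed $N$, the
size of the errors is therefore multiplied by at most $q<1$. Repeating the step
produces a trajectory.

\subsection{Relations with previous results}
The proofs known to us of this theorem and of its variants have two stages. First
the linear equation $z_{n+1}-A_nz_n=v_{n+1}$ is solved exactly, and then a second
limiting process deals with the nonlinearity. In~\cite{BD} the first stage uses a
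Green kernel, a convolution estimate quoted from Sasu, and a verification quoted
from Papaschinopoulos. The second stage derives an equation for the unknown
correction and applies the contraction principle on an invariant ball. This plan
goes back to Meyer and Sell~\cite{MS} and Palmer~\cite{Pa}; see
also~\cite{BD19,BDg,Pi}. Recent work changes the second stage and keeps the
first. Dragi\v cevi\'c and Pituk~\cite[Theorem 3.4]{DP} and
Tikhomirov~\cite{Ti} combine bounded solvability of the linear equation with
successive corrections, for invertible dynamics and the supremum norm.
Dragi\v cevi\'c and Onitsuka~\cite{DO} combine it with a differential equation in
a sequence space, for differentiable $f_n$.

The proof below has a single stage:
\begin{itemize}
\item exact solvability is replaced by an identity between finite sums
(Proposition~\ref{prop:tel}), and $G$ appears only because its norm is in the
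hypothesis;
\item the pseudotrajectory itself is corrected, so there is no auxiliary
equation, invariant ball or fixed point theorem;
\item no result is quoted, and the only fact needed about convergence is the
triangle inequality for series (Proposition~\ref{prop:sum}).
\end{itemize}

The ingredients are classical. The forward and backward splitting is due to
Perron~\cite{Pe}. Summing approximate corrections is the device behind Banach's
open mapping theorem and Graves' theorem~\cite{Gr}. In shadowing theory, repeated
reduction of errors also occurs in numerical refinement~\cite{GHYS} and, for a
single linear operator, in~\cite[Theorem 1]{BP} and~\cite[Appendix A]{Ti}.
Approximate right inverses are used in~\cite{DS}. Our contribution is the
observation that the error made by truncating the Green series can be absorbed in
the same iteration as the nonlinearity, with no loss in the condition
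$c\lVert G\rVert<1$. The gain is one of economy, and we claim no new shadowing
theorem.

\section{Preliminaries}

\subsection{Sequence spaces}
An \emph{admissible Banach sequence space} is a Banach space
$(B,\lVert\cdot\rVert_B)$ of real sequences $\mathbf s=(s_n)_{n\in\Z}$ with the
following properties:
\begin{enumerate}
\item if $\mathbf s\in B$ and $|t_n|\le|s_n|$ for all $n$, then $\mathbf t\in B$
and $\lVert\mathbf t\rVert_B\le\lVert\mathbf s\rVert_B$;
\item every shift of the index maps $B$ isometrically onto itself;
\item the characteristic function of $\{0\}$ lies in $B$ and, as a normalization,
has norm one.
\end{enumerate}
Examples are $c_0$ and $l^p$, $1\le p\le\infty$. These properties give
$|s_n|\le\lVert\mathbf s\rVert_B$, so convergence in $B$ implies convergence in
each coordinate.

Let $X$ be a Banach space and $X^\Z$ the vector space of all sequences
$\mathbf x=(x_n)_{n\in\Z}$ in $X$. Those with $(\lVert x_n\rVert)_{n\in\Z}\in B$
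form a normed space $X_B$, with
$\lVert\mathbf x\rVert_B:=\lVert(\lVert x_n\rVert)_{n\in\Z}\rVert_B$. For
$\mathbf v\in X_B$, $k\in\Z$ and $a\ge0$, the first two properties show that
\begin{equation}\label{eq:dom}
\lVert u_{m+k}\rVert\le a\lVert v_m\rVert\text{ for all }m
\quad\Longrightarrow\quad
\mathbf u\in X_B\text{ and }\lVert\mathbf u\rVert_B\le a\lVert\mathbf v\rVert_B.
\end{equation}
From now on, a bound on $\lVert\mathbf u\rVert_B$ includes the assertion that
$\mathbf u\in X_B$.

\begin{proposition}\label{prop:sum}
If $\sum_j\lVert\mathbf z^j\rVert_B<\infty$, then $z_n:=\sum_jz_n^j$ converges
absolutely for every $n\in\Z$, and
$\lVert\mathbf z\rVert_B\le\sum_j\lVert\mathbf z^j\rVert_B$.
\end{proposition}

\begin{proof}
Since $B$ is complete, the series $\sum_j(\lVert z_n^j\rVert)_{n\in\Z}$ converges
in $B$ to some $\mathbf s$ with
$\lVert\mathbf s\rVert_B\le\sum_j\lVert\mathbf z^j\rVert_B$. Taking coordinates,
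$\sum_j\lVert z_n^j\rVert=s_n<\infty$. Hence $z_n$ exists and
$\lVert z_n\rVert\le s_n$, so $\lVert\mathbf z\rVert_B\le\lVert\mathbf s\rVert_B$.
\end{proof}

\subsection{Exponential dichotomy and trichotomy}
Let $A_m$, $m\in\Z$, be bounded linear operators on $X$. Write
$\cA(n,m)=A_{n-1}\cdots A_m$ for $n>m$ and $\cA(m,m)=\Id$. An \emph{exponential
trichotomy} consists of projections $P_m^1,P_m^2,P_m^3$, $m\in\Z$, and constants
$C,\lambda>0$ such that:
\begin{enumerate}
\item $P_m^1+P_m^2+P_m^3=\Id$, $P_m^iP_m^j=0$ for $i\ne j$, and
$P_{m+1}^iA_m=A_mP_m^i$;
\item $A_m\colon\Ker P_m^1\to\Ker P_{m+1}^1$ is invertible, so that for $n<m$ we
may define $\cA(n,m)\colon\Ker P_m^1\to\Ker P_n^1$ as the inverse of
$\cA(m,n)|_{\Ker P_n^1}$;
\item the estimate
\begin{equation}\label{eq:tri}
\lVert\cA(n,m)P_m^i\rVert\le Ce^{-\lambda|n-m|}
\end{equation}
holds for $i=1$ when $n\ge m$, for $i=2$ when $n\le m$, and for $i=3$ when
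$n\ge m\ge0$ or $n\le m\le0$.
\end{enumerate}
It is an \emph{exponential dichotomy} if $P_m^3=0$ for all $m$.

\begin{remark}
In the arXiv version of~\cite{BD}, the estimate for $i=3$ is imposed for all $n$
and $m$. Read literally, this forces $P_m^3=0$, because
\[
\lVert P_m^3\rVert=\lVert\cA(m,n)P_n^3\,\cA(n,m)P_m^3\rVert
\le C^2e^{-2\lambda(n-m)}\quad\text{for all }n>m.
\]
We impose it only on the half-lines, following Elaydi and H\'ajek~\cite{EH}. This
weaker hypothesis covers the literal one. It also covers proper trichotomies,
such as $X=\R$ with $A_m=2$ for $m<0$ and $A_m=1/2$ for $m\ge0$.
\end{remark}

\subsection{A telescoping identity}
Fix an exponential trichotomy. Put $Q_m=P_m^1$ for $m\le0$ and
$Q_m=P_m^1+P_m^3$ for $m>0$. Then $\Id-Q_m$ equals $P_m^2+P_m^3$ for $m\le0$ and
$P_m^2$ for $m>0$, so its range lies in $\Ker P_m^1$. Define linear maps $T$ and
$H_k$, $k\in\Z$, on $X^\Z$ by $(T\mathbf v)_{m+1}=A_mv_m$ and
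\begin{equation}\label{eq:H}
(H_k\mathbf v)_{m+k}=
\begin{cases}
\cA(m+k,m)Q_mv_m&\text{if }k\ge0,\\
-\cA(m+k,m)(\Id-Q_m)v_m&\text{if }k<0.
\end{cases}
\end{equation}
In each case the right-hand side is a sum of at most two terms controlled
by~\eqref{eq:tri}. By~\eqref{eq:dom}, the operator norm of $H_k$ on $X_B$
satisfies
\begin{equation}\label{eq:Hb}
\lVert H_k\rVert\le2Ce^{-\lambda|k|}.
\end{equation}

\begin{proposition}\label{prop:tel}
For $N\ge1$, the finite sum $G_N:=\sum_{k=-N}^{N-1}H_k$ satisfies
\begin{equation}\label{eq:tel}
(\Id-T)G_N=\Id+H_{-N}-H_N\quad\text{on }X^\Z.
\end{equation}
\end{proposition}

\begin{proof}
Applying $A_{m+k}$ to~\eqref{eq:H} replaces $\cA(m+k,m)$ by $\cA(m+k+1,m)$. Hence
$TH_k=H_{k+1}$ for $k\ne-1$, and $TH_{-1}=H_0-\Id$. Now sum $H_k-TH_k$ over
$-N\le k\le N-1$.
\end{proof}

\section{Main result}

\subsection{Setup}
Let $X$, $B$ and $(A_n)_{n\in\Z}$ be as above. Suppose that every
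$f_n\colon X\to X$ is Lipschitz with constant $c$, and define $f$ on $X^\Z$ by
$f(\mathbf y)_{n+1}=f_n(y_n)$. By~\eqref{eq:dom},
\begin{equation}\label{eq:lip}
\lVert f(\mathbf y)-f(\mathbf y-\mathbf z)\rVert_B\le c\lVert\mathbf z\rVert_B
\quad\text{for }\mathbf y\in X^\Z,\ \mathbf z\in X_B.
\end{equation}
The \emph{error} of $\mathbf y\in X^\Z$ is the sequence
$E(\mathbf y):=(\Id-T)\mathbf y-f(\mathbf y)$, that is,
\[
E(\mathbf y)_{n+1}=y_{n+1}-A_ny_n-f_n(y_n).
\]
We call $\mathbf y$ a \emph{trajectory} of~\eqref{eq:main} if $E(\mathbf y)=0$,
and a \emph{$(\delta,B)$-pseudotrajectory} if
$\lVert E(\mathbf y)\rVert_B\le\delta$. In neither case need $\mathbf y$ belong
to $X_B$. Equation~\eqref{eq:main} has the \emph{$B$-Lipschitz shadowing
property} if there is $K>0$ such that, for every $\delta>0$ and every
$(\delta,B)$-pseudotrajectory $\mathbf y$, some trajectory $\mathbf x$ satisfies
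$\lVert\mathbf x-\mathbf y\rVert_B\le K\delta$. This is the definition
in~\cite{BD}, where $L=1/K$.

The \emph{Green operator} is $G\mathbf v:=\sum_{k\in\Z}H_k\mathbf v$,
$\mathbf v\in X_B$. In coordinates,
\[
(G\mathbf v)_n=\sum_{m\le n}\cA(n,m)Q_mv_m-\sum_{m>n}\cA(n,m)(\Id-Q_m)v_m,
\]
which is the operator $G$ of~\cite{BD}. By~\eqref{eq:Hb} and
Proposition~\ref{prop:sum}, it is well defined and
\begin{equation}\label{eq:tail}
\lVert G\rVert\le\Gamma,\quad\lVert G-G_N\rVert\le\Gamma e^{-\lambda N},
\quad\text{where }\Gamma:=2C\frac{1+e^{-\lambda}}{1-e^{-\lambda}}.
\end{equation}

\begin{theorem}[{Backes and Dragi\v cevi\'c~\cite[Theorem 3]{BD}}]\label{thm:main}
If $c\lVert G\rVert<1$, then~\eqref{eq:main} has the $B$-Lipschitz shadowing
property.
\end{theorem}

\begin{proof}
By~\eqref{eq:tail}, we can fix $N$ so large that
\begin{equation}\label{eq:q}
q:=4Ce^{-\lambda N}+c\lVert G_N\rVert<1.
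\end{equation}
If a sequence $\mathbf y$ has error $\mathbf d=E(\mathbf y)\in X_B$,
then~\eqref{eq:tel} gives
\begin{equation}\label{eq:key}
\begin{split}
E(\mathbf y-G_N\mathbf d)
&=\mathbf d-(\Id-T)G_N\mathbf d+f(\mathbf y)-f(\mathbf y-G_N\mathbf d)\\
&=(H_N-H_{-N})\mathbf d+f(\mathbf y)-f(\mathbf y-G_N\mathbf d).
\end{split}
\end{equation}
By~\eqref{eq:Hb} and~\eqref{eq:lip}, this new error has norm at most
$q\lVert\mathbf d\rVert_B$.

Start from a $(\delta,B)$-pseudotrajectory $\mathbf y^0$ and put
$\mathbf y^{j+1}=\mathbf y^j-G_NE(\mathbf y^j)$. Then
\[
\lVert E(\mathbf y^j)\rVert_B\le q^j\delta
\quad\text{and}\quad
\lVert\mathbf y^{j+1}-\mathbf y^j\rVert_B\le\lVert G_N\rVert q^j\delta.
\]
By Proposition~\ref{prop:sum}, $\mathbf y^j$ converges in each coordinate to a
sequence $\mathbf x$ with
\[
\lVert\mathbf x-\mathbf y^0\rVert_B\le\frac{\lVert G_N\rVert}{1-q}\,\delta.
\]
Since $A_n$ and $f_n$ are continuous,
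$E(\mathbf x)_{n+1}=\lim_jE(\mathbf y^j)_{n+1}=0$ for every $n$. Thus $\mathbf x$
is a trajectory.
\end{proof}

\begin{remark}
Under the explicit condition $c\Gamma<1$, and in particular for linear equations,
$G$ need not be introduced at all. Indeed, $\lVert G_N\rVert\le\Gamma$
by~\eqref{eq:Hb}, which already gives~\eqref{eq:q} for large $N$.
\end{remark}

\begin{remark}
The proof in~\cite{BD} yields the particular constant
$K=\lVert G\rVert/(1-c\lVert G\rVert)$, and this too can be recovered. Our
argument applies to any operator $R$ on $X_B$ in place of $G_N$, provided that
\[
\lVert R\rVert\le a,\qquad\lVert\Id-(\Id-T)R\rVert\le b,\qquad b+ca<1,
\]
and it gives $K=a/(1-b-ca)$. Letting $N\to\infty$ in each coordinate
of~\eqref{eq:tel} shows that $(\Id-T)G=\Id$ on $X_B$. So we may take $R=G$ and
$b=0$, which gives the stated constant. The same holds with any other bounded
right inverse of $\Id-T$ in place of $G$. For $R=G$, the differences
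$\mathbf y^j-\mathbf y^0$ are the Picard iterates of the contraction
in~\cite{BD}, so that proof corresponds to $N=\infty$.
\end{remark}

For dichotomies, the shadowing trajectory is unique. In~\cite[Theorem 4]{BD} this
is deduced from an admissibility theorem of Sasu. It also follows directly
from~\eqref{eq:tel}.

\begin{theorem}
Suppose that the trichotomy is a dichotomy and that $c\lVert G\rVert<1$. If
$\mathbf x$ and $\mathbf x'$ are trajectories with
$\mathbf x-\mathbf x'\in X_B$, then $\mathbf x=\mathbf x'$. In particular, each
pseudotrajectory is shadowed by exactly one trajectory.
\end{theorem}

\begin{proof}
Now $Q_{m+1}A_m=A_mQ_m$ for all $m$, so $T$ commutes with every $H_k$, and hence
with $G_N$. Fix $N$ as in~\eqref{eq:q}. The sequence
$\mathbf z=\mathbf x-\mathbf x'$ satisfies
$(\Id-T)\mathbf z=f(\mathbf x)-f(\mathbf x')$. Applying $G_N$ and
using~\eqref{eq:tel}, we get
\[
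\mathbf z=(H_N-H_{-N})\mathbf z+G_N\bigl(f(\mathbf x)-f(\mathbf x')\bigr).
\]
Therefore $\lVert\mathbf z\rVert_B\le q\lVert\mathbf z\rVert_B$, and
$\mathbf z=0$.
\end{proof}

\section{One-sided dynamics}

Finally, consider~\eqref{eq:main} for $n\ge0$ only. Dichotomies,
pseudotrajectories and shadowing are defined as before with nonnegative indices,
and a one-sided sequence is extended by zero to compute its norm.
In~\cite[Theorem 5]{BD} this case is treated by extending the dichotomy to $\Z$.
The argument above needs no extension.

\begin{theorem}
Suppose that $(A_n)_{n\ge0}$ has an exponential dichotomy with constants
$C,\lambda$, and that each $f_n$, $n\ge0$, is Lipschitz with constant
$c<2/\Gamma$, where $\Gamma$ is as in~\eqref{eq:tail}. Then the one-sided
equation has the $B$-Lipschitz shadowing property.
\end{theorem}

\begin{proof}
Take $Q_m=P_m^1$. Define $(H_k\mathbf v)_{m+k}$ by~\eqref{eq:H} when $m\ge0$ and
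$m+k\ge0$, and let all other coordinates be zero. Let $T\mathbf y$,
$f(\mathbf y)$ and $E(\mathbf y)$ be given by their coordinate formulas at
indices $\ge1$, and be zero elsewhere. Now
$\lVert H_k\rVert\le Ce^{-\lambda|k|}$, so $\lVert G_N\rVert\le\Gamma/2$
and~\eqref{eq:q} holds for large $N$.

The proof of Proposition~\ref{prop:tel} compares $A_n(H_k\mathbf v)_n$ with
$(H_{k+1}\mathbf v)_{n+1}$. For $n\ge0$, both are computed from $v_{n-k}$ as
before if $n-k\ge0$, and both vanish otherwise. Hence~\eqref{eq:tel}
and~\eqref{eq:key} hold at every index $\ge1$. Errors vanish at the remaining
indices, so~\eqref{eq:dom} again gives
$\lVert E(\mathbf y-G_N\mathbf d)\rVert_B\le q\lVert\mathbf d\rVert_B$. The
iteration in the proof of Theorem~\ref{thm:main} now applies unchanged.
\end{proof}

\end{document}
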